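\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}

\title{\textsc{The $c=1$ barrier for determinant-weighted random discs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polyakov's random surfaces with central charge $c$ are predicted to degenerate into trees as soon as $c>1$. We prove this prediction for the boundary of the disc, in the whole range $c>1$. We weight quadrangulations with a general boundary of length $2\ell$ by $g^{\mathrm{area}}(\det\Delta)^{-c/2}$, where $\Delta$ is the Dirichlet Laplacian of the surface glued from unit squares and the determinant has a proper-time cutoff. For every $c>1$, every cutoff, and every $g$ up to and including the critical one, the boundary rescaled by $\sqrt{\ell}$ converges to the Brownian continuum random tree. Its longest simple cycle has length $O(\log\ell)$, and the partition function has the tree exponent $3/2$. No exact solution is used. We show that the Brownian loop soup gives these surfaces a gasket decomposition for every $c>0$, and we derive the barrier from the Sheffield--Werner phase transition of the soup.
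\end{abstract}

\tableofcontents

\section{Introduction}

Polyakov \cite{Pol81} described a string in $\R^c$ by a random surface whose law is the uniform one, reweighted by $(\det\Delta)^{-c/2}$. The parameter $c$ is the central charge, and it need not be an integer. According to \cite{KPZ88,Dav88,DK89}, the surface is a Liouville quantum gravity (LQG) surface with parameter $\gamma\in(0,2]$ given by
\[
c=25-6\Big(\frac2\gamma+\frac\gamma2\Big)^2 .
\]
In particular, once its exponential growth is removed, the critical partition function of rooted discs of perimeter $\ell$ should behave like $\ell^{-1-4/\gamma^2}$. This exponent decreases from $5/2$ at $c=0$ to $2$ at $c=1$, and then leaves the real line. The breakdown is known as the \emph{$c=1$ barrier}.

Up to the barrier, much of this picture has been confirmed for exactly solvable matter. Fortuin--Kasteleyn (FK) decorated maps, which Sheffield \cite{She16} encoded by an inventory model, reach $c=1$ at $q=4$. Da Silva, Hu, Powell and Wong \cite{DHPW} proved the scaling limit of the encoding at this endpoint. They also found that the disc partition function behaves like $\ell^{-2}\log\ell$, which has the limiting exponent $2$. Geometric convergence to critical LQG is the subject of the preprint \cite{OAIa}.

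Beyond the barrier, physicists have long expected the surface to collapse to a tree, or branched polymer \cite{DFJ84,ADFO86,Cat88,Dav97}. Tree limits have been proved for FK maps with $q>4$ \cite{Fen25,OAIb}. They have also been proved by Bhatia, Gwynne and Sung \cite{BGS} for a recursively built model of supercritical LQG conditioned to be finite. These proofs use a bijection, or a branching structure that is part of the definition of the model. The determinant comes with neither, and it couples all parts of the surface. We know of no earlier result that proves a degeneration for a determinant weight throughout the range $c>1$.

We consider the following version of Polyakov's model. Let $\cQ_\ell$ be the set of rooted planar maps whose root face has degree $2\ell$ and whose other faces have degree $4$. The boundary is not required to be simple. For $\qf\in\cQ_\ell$, let $|\qf|$ be the number of inner faces. Make each of them a Euclidean unit square, and let $\Delta$ be the Laplacian of the resulting surface with Dirichlet boundary condition. For $\delta>0$, the determinant with proper-time cutoff $\delta$ is defined by
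\[
-\log{\det}_\delta\Delta=\Lambda(\qf):=\int_\delta^\infty \operatorname{Tr}\big(\mathrm{e}^{s\Delta/2}\big)\,\frac{\dd s}{s}.
\]
This is the usual heat kernel regularisation. It is also the truncated Brownian loop mass that Ang, Park, Pfeffer and Sheffield \cite{APPS} use to interpret the central charge. For $g>0$, set
\begin{equation}\label{eq:weight}
w(\qf):=g^{|\qf|}\,({\det}_\delta\Delta)^{-c/2},
\qquad
Z_\ell:=\sum_{\qf\in\cQ_\ell}w(\qf).
\end{equation}
Let $g_c=g_c(c,\delta)$ be the supremum of those $g$ for which all $Z_\ell$ are finite. We will see that for $c>0$ one has $0<g_c\le 1/12$, and that the $Z_\ell$ are still finite at $g_c$. For $g\le g_c$, let $Q_\ell$ be a random element of $\cQ_\ell$ with law $w/Z_\ell$. We view its boundary $\partial Q_\ell$ as a graph, with its own graph distance.

\begin{Thm}[Main result: collapse of the boundary for $c>1$]\label{thm:main}
Let $c>1$, $\delta>0$ and $0<g\le g_c$. There is a constant $K>0$ such that
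\[
\frac{1}{\sqrt\ell}\cdot\partial Q_\ell\overset{\mathrm d}{\longrightarrow}K\cdot\mathcal T
\qquad\text{as }\ell\to\infty
\]
for the Gromov--Hausdorff topology, where $\mathcal T$ is the Brownian continuum random tree. Moreover, there is a constant $C$ such that, with probability tending to one, every simple cycle of $\partial Q_\ell$ has length at most $C\log\ell$.
\end{Thm}

The case of interest is $g=g_c$, where a continuum limit would have to appear. For $c=0$ and $g=g_c$, the map converges to a Brownian disc \cite{BM17}. For $c>1$, Theorem~\ref{thm:main} shows that the surface breaks into a tree of pieces, none of which has a macroscopic perimeter. We also determine what replaces the complex exponent.

\begin{Thm}[Asymptotics of the partition function]\label{thm:Z}
Let $c>1$, $\delta>0$ and $0<g\le g_c$. There are constants $C,\beta>0$ such that
\[
Z_\ell\sim C\beta^\ell\ell^{-3/2}\qquad\text{as }\ell\to\infty .
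\]
\end{Thm}

It matters that both theorems hold for \emph{every} cutoff. For small $\delta$ the weight attracts the boundary to itself at the lattice scale, and this alone may fold it. As $\delta\to\infty$, however, the weight of each fixed map tends to its pure gravity value. Our results say that the boundary still collapses, however far the matter is pushed to large scales, once $c$ exceeds $1$.

The starting point is a spatial Markov property that holds on both sides of the barrier. Given $Q_\ell$, sample a Brownian loop soup of central charge $c$ on it and keep the loops of duration greater than $\delta$. The \emph{gasket} is the connected component of the boundary in the graph of edges that no such loop meets.

\begin{Thm}[Gasket decomposition]\label{thm:gasket}
Let $c>0$, $\delta>0$ and $0<g\le g_c$. The gasket is a bipartite Boltzmann map, with face weights that do not depend on $\ell$. There are constants $C,\beta>0$ such that, for all $\ell\ge1$,
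\[
C^{-1}\ell^{-5/2}\le\beta^{-\ell}Z_\ell\le C\ell^{-3/2}.
\]
\end{Thm}

Gasket decompositions were introduced for the loop-$O(n)$ model in \cite{LGM11,BBG12}, and are the source of the exact formulas in \cite{DHPW}. There the face weights satisfy a closed equation, whereas here we have no such equation. The interpretation of determinants as partition functions of loop soups is well known \cite{LJ11,APPS}. Markov properties of decorated maps are also studied in \cite{AFS}. The useful feature of Theorem~\ref{thm:gasket} is that an unexplored region remembers only its perimeter.

Our results do not settle the full branched polymer conjecture. They concern the boundary of a disc with free area. They do not describe the metric inside the pieces, the sphere, or discs conditioned to have a simple boundary. The proof uses conformal invariance, and so does not cover the graph Laplacian. Finally, the LQG picture suggests that there is no collapse at $g_c$ when $0<c<1$ and $\delta$ is large, but we do not prove this converse.

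Section~\ref{sec:prelim} collects the results that we use and outlines the argument. Section~\ref{sec:gasket} proves Theorem~\ref{thm:gasket}. Section~\ref{sec:layers} explores the gasket by layers, and Section~\ref{sec:cross} crosses these layers with Brownian loops. Section~\ref{sec:final} compares the two and proves Theorems~\ref{thm:main} and~\ref{thm:Z}. Appendix~\ref{app} shows that $g_c>0$.

\paragraph{Notation.} The letters $C$ and $a$ denote positive constants that may change from line to line. They may depend on $c$, $\delta$ and $g$, but never on $\ell$ or on the map. We write $u\wedge v=\min(u,v)$.

\section{Background and preliminary observations}\label{sec:prelim}

\subsection{Quadrangulations with a boundary}

All maps are finite, planar and rooted. The \textbf{contour} of a map is the cyclic sequence of edge-sides (\textbf{sides} for short) and corners around its root face. Its number of sides is the perimeter. The only map of perimeter $0$ is a single vertex.

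Let $\qf\in\cQ_\ell$. We call its inner faces \textbf{squares}. An edge is \textbf{inner} if it has a square on both sides. The boundary $\partial\qf$ consists of the vertices and edges on the contour. Each block of this graph is either a \textbf{bridge} or a simple cycle, possibly of length $2$. We write $\mathrm b(\qf)$ for the number of these bridges. A cycle together with the squares it encloses is a \textbf{component} of $\qf$.

Let $S(\qf)$ be the complement of the closed root face, with the metric in which the squares are Euclidean unit squares. It is a disjoint union of open discs, one for each component, and it is flat away from the vertices. The operator $\Delta/2$ is the generator of the Dirichlet form $\frac12\int|\nabla F|^2$ on $H^1_0(S(\qf))$. Each closed component is a compact bordered Riemann surface, conformally equivalent to the closed unit disc.

When $\ell$ is even, we cut the contour, starting at the root, into four consecutive arcs $I_1,I_2,I_3,I_4$ of $\ell/2$ sides each. An arc includes its endpoints.

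\begin{lemma}[Central component]\label{lem:central}
Suppose that $I_1$ and $I_3$ have no common vertex, and that neither do $I_2$ and $I_4$. Then some component has a boundary cycle made of four non-trivial consecutive arcs, contained in $I_1,I_2,I_3,I_4$ respectively.
\end{lemma}

\begin{proof}
Consider the tree whose nodes are the vertices and the blocks of $\partial\qf$, each vertex being joined to the blocks that contain it. Let $T_i$ be the subtree formed by the vertices of $I_i$ and the blocks in which $I_i$ has a side. Both $T_2$ and $T_4$ meet $T_1$ and $T_3$. If $T_1$ and $T_3$ were disjoint, then $T_2$ and $T_4$ would both contain the path between them, and $I_2$ and $I_4$ would share a vertex.

Hence $T_1$ and $T_3$ share a node, which must be a block. It is not a bridge, since $I_1$ and $I_3$ share no vertex. For the same reason, its sides in $I_1$ are not adjacent to its sides in $I_3$. They are therefore separated by sides of $I_2$ and of $I_4$.
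\end{proof}

\subsection{The Brownian loop soup}

The \textbf{Brownian loop measure} on a surface $S$ is the measure on unrooted loops
\[
\mu_S=\int_S\dd z\int_0^\infty\frac{\dd s}{s}\,p_s(z,z)\,\Pb^s_{z,z},
\]
where $p_s$ and $\Pb^s_{z,z}$ are the heat kernel and the bridge law of Brownian motion killed at the boundary. We call a loop \textbf{long} if its duration exceeds $\delta$. Thus $\Lambda(\qf)$ is the $\mu_{S(\qf)}$-mass of the long loops.

We use two standard properties; see \cite{LW04}, and \cite[Section~3]{APPS} for surfaces. First, the restriction of $\mu_S$ to the loops contained in an open set $S'$ is $\mu_{S'}$. Second, up to time parametrisation, $\mu_S$ depends only on the conformal structure of $S$. The vertices are polar, so almost no loop visits them, and the conical singularities do not affect these properties.

The \textbf{loop soup} of central charge $c$ is a Poisson point process with intensity $\frac c2\mu_S$. The next theorem is the only place where the assumption $c>1$ enters.

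\begin{Thm}[Sheffield--Werner {\cite[Theorem~1.5]{SW12}}]\label{thm:SW}
Let $c>1$, and consider a loop soup of central charge $c$ in a bounded simply connected planar domain. Almost surely, any two of its loops are joined by a finite chain of its loops in which consecutive loops intersect.
\end{Thm}

For the factor $\frac12$ in the normalisation of the intensity, see \cite{Lup19}.

\subsection{Boltzmann maps}\label{sec:boltz}

Let $(q_k)_{k\ge1}$ be non-negative weights. Give a bipartite map the weight $\prod_f q_{\deg(f)/2}$, the product being over its inner faces. Let $W_p(u)$ be the total weight of the maps of perimeter $2p$, with an extra factor $u$ per vertex, and put $W_p=W_p(1)$. When $W_p<\infty$, normalising the weights defines the \textbf{Boltzmann map} of perimeter $2p$. We need three facts.

\paragraph{Enumeration.} Put $U(r)=r-\sum_{k\ge1}\binom{2k-1}{k}q_kr^k$. Let $R_u$ be the smallest positive solution of $U(r)=u$, or $\infty$ if there is none. The bijection of \cite{BDG04} gives (see also \cite{BBG12,Cur23})
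\begin{equation}\label{eq:BDG}
\partial_uW_p(u)=\binom{2p}{p}R_u^{\,p}.
\end{equation}

\paragraph{Peeling.} To \textbf{peel} a side of the contour is to delete its edge. At each endpoint, the corners on either side of the edge then merge. For a Boltzmann map of perimeter $2p$, there are two kinds of outcome \cite{Bud16,Cur23}.
\begin{itemize}
\item[(F)] With probability $q_kW_{p+k-1}/W_p$, the other side of the edge belongs to an inner face of degree $2k$. This face is \textbf{discovered} and merges with the root face. What remains is a Boltzmann map of perimeter $2(p+k-1)$.
\item[(G)] For each ordered pair with $p_1+p_2=p-1$, with probability $W_{p_1}W_{p_2}/W_p$, the other side of the edge is also on the contour, and the two sides cut it into arcs of $2p_1$ and $2p_2$ sides. What remains is a pair of vertex-disjoint, independent Boltzmann maps with these arcs as contours.
\end{itemize}
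The operation can be iterated, with each side chosen as a function of the past.

\paragraph{Subcritical boundaries.} The weights are \textbf{subcritical} if $W_1<\infty$ and the number of vertices of the Boltzmann map of perimeter $2$ has a finite second moment. Kortchemski and Richier \cite[Corollary~5]{KR20} proved that the boundary of the Boltzmann map of perimeter $2\ell$, rescaled by $\sqrt\ell$, then converges in distribution to a positive multiple of $\mathcal T$ for the Gromov--Hausdorff topology.

\subsection{Proof outline}

Let $z_\ell$ denote the partition function with its exponential growth removed. The core of the proof shows that
\begin{equation}\label{eq:goal}
\sum_\ell \ell z_\ell=\infty\qquad\text{when }c>1.
\end{equation}
The threshold for this divergence is the exponent $2$ that \cite{DHPW} finds at $c=1$. We obtain \eqref{eq:goal} from two opposing estimates.
\begin{itemize}
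\item \textbf{Many layers.} If the sum is finite, then whatever the face weights are, opposite boundary arcs are separated by far more than $\log\ell$ disjoint layers of the gasket, at least along a sequence of perimeters. This is Proposition~\ref{prop:layers}.
\item \textbf{Few layers.} On \emph{any} quadrangulation, one of the two pairs of opposite arcs is at bounded conformal distance. When $c>1$, the full loop soup connects them. A chain of loops can only cross the gasket through the loops removed by the cutoff, and we find a chain in which these loops account for only $O(\log\ell)$ layers. This is Proposition~\ref{prop:cross}. It needs no control of the mesh of the conformal embedding.
\end{itemize}
On its own, \eqref{eq:goal} would still allow a boundary made of large loops touching each other. To exclude this, we prove it for a slightly different model in which bridges are penalised. Removing the penalty then pushes the original model strictly into the tree phase.

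\section{Gasket decomposition and partition function estimates}\label{sec:gasket}

In this section $c>0$ is arbitrary. Until Section~\ref{sec:pfgasket}, we assume that $Z_\ell<\infty$ for all $\ell$.

\subsection{The law of the gasket}

The \textbf{diamond} of an inner edge $e$ is the open square with diagonal $e$ whose other two corners are the centres of the squares on either side. Diamonds are disjoint and isometric to one another. A \textbf{diamond loop} of $e$ is a loop that stays in the diamond of $e$ and meets $e$. Let
\[
t_0:=\exp\Big(-\frac c2\,\mu\big(\text{long diamond loops of }e\big)\Big)\in(0,1).
\]
This number depends only on $c$ and $\delta$.

We treat two models at once, indexed by $t\in\{t_0,1\}$. If $t=1$, all long loops are \textbf{retained}. If $t=t_0$, the retained loops are the long loops that are not diamond loops. Let $M(\qf)$ be $\frac c2$ times the mass of the retained loops. Counting the sides of the squares shows that $\qf\in\cQ_\ell$ has $2|\qf|-\ell+\mathrm b(\qf)$ inner edges. Therefore
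\begin{equation}\label{eq:wt}
w_t(\qf):=(g/t^2)^{|\qf|}\mathrm e^{M(\qf)}=t^{\mathrm b(\qf)-\ell}\,w(\qf).
\end{equation}
So, at fixed perimeter, removing the diamond loops amounts to giving each bridge a weight $t_0$. The total $Z^t_\ell:=\sum_{\cQ_\ell}w_t$ satisfies $Z_\ell\le Z_\ell^t\le t^{-\ell}Z_\ell$.

Under $\Pb^t_\ell$, sample $\qf$ with law $w_t/Z^t_\ell$, then sample a loop soup $\overline\cL$ of central charge $c$ on $S(\qf)$. An edge is \textbf{vacant} if no retained loop of $\overline\cL$ meets it. All boundary edges are vacant. The \textbf{gasket} $\gf$ is the connected component of the boundary in the graph of vacant edges.

Each inner face of $\gf$, cut out along its contour, is a quadrangulation with a simple boundary and at least one square. We call it the \textbf{filling} of the face, and root it by any fixed rule that depends only on $\gf$.

\begin{Prop}[The gasket is a Boltzmann map]\label{prop:gasket}
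There are weights $(q_k)$, not depending on $\ell$, such that $Z^t_\ell=W_\ell$ and $\gf$ is a Boltzmann map under $\Pb^t_\ell$. Given $\gf$, the fillings are independent, and the law of each depends only on the degree of its face. Moreover $q_2\ge g$.
\end{Prop}

\begin{proof}
Let $\sfr$ be a quadrangulation with a simple boundary and at least one square. Let $\pi(\sfr)$ be the probability that, for a soup on $S(\sfr)$, no inner edge with an endpoint on the boundary is vacant. Define $q_k=\sum_{\sfr}w_t(\sfr)\pi(\sfr)$, where the sum is over such $\sfr$ of perimeter $2k$. The single square shows that $q_2\ge g$.

Specifying $\qf$ together with a connected submap $\gf_0\supset\partial\qf$ is the same as specifying a bipartite map $\gf_0$ and a filling $\sfr_f$ of each of its inner faces. We have $\gf=\gf_0$ exactly when the following two events occur:
\begin{itemize}
\item no retained loop meets $\gf_0$;
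\item no edge outside $\gf_0$ with an endpoint in $\gf_0$ is vacant.
\end{itemize}
The open face $f$ is isometric to $S(\sfr_f)$. A loop in $f$ is retained for $\qf$ if and only if it is retained for $\sfr_f$, since a diamond loop has to meet its edge. By restriction, the first event has probability $\exp(-M(\qf)+\sum_fM(\sfr_f))$. The second is then determined by the soups in the faces, which are independent of each other and of the first event. Hence
\[
w_t(\qf)\,\Pb(\gf=\gf_0\mid\qf)=\prod_f w_t(\sfr_f)\pi(\sfr_f).
\]
All the claims follow from this product formula.
\end{proof}

\subsection{Estimates that do not depend on the face weights}

Since $W_1<\infty$, \eqref{eq:BDG} shows that $R_u<\infty$ for $u<1$. From $U(R_u)>0$ we get $R_u\le1/(3q_2)$. Thus
\begin{equation}\label{eq:R}
R:=\lim_{u\uparrow1}R_u\le\frac1{3g}.
\end{equation}
The function $U$ is concave and continuous on $[0,R]$, and it first reaches the value $1$ at $R$. It is therefore increasing on $[0,R]$, with inverse $u\mapsto R_u$. Put
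\[
f(s):=U'(Rs)=1-\sum_{k\ge1}a_ks^{k-1},\qquad a_k:=k\binom{2k-1}{k}q_kR^{k-1},\qquad 0\le s<1.
\]
Then $f$ is concave and non-increasing, $0\le f\le1$, and $f(0)>0$.

Set $x:=1/(4R)$ and $z_\ell:=x^\ell W_\ell$. Integrating \eqref{eq:BDG} over $u\in(0,1)$ gives
\begin{equation}\label{eq:z}
z_\ell=R\,h_\ell A_\ell,
\qquad\text{where}\quad
h_\ell:=4^{-\ell}\binom{2\ell}{\ell}\sim\frac1{\sqrt{\pi\ell}},
\qquad
A_\ell:=\int_0^1s^\ell f(s)\,\dd s .
\end{equation}

\begin{lemma}[Regularity of the partition function]\label{lem:z}
The following hold.
\begin{enumerate}
\item[(a)] The sequence $(z_\ell)$ is non-increasing, $z_0=1$, and $z_\ell\le8z_{2\ell+1}$ for all $\ell\ge 0$.
\item[(b)] For $\ell\ge1$, we have $a\ell^{-5/2}\le z_\ell\le C\ell^{-3/2}$.
\item[(c)] For $p\ge1$, the mean number of vertices of the Boltzmann map of perimeter $2p$ lies between $ap$ and $Cp^2$.
\item[(d)] If $\sum_\ell\ell z_\ell<\infty$, then $\sum_kkq_kx^{-k}<\infty$.
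\end{enumerate}
\end{lemma}

\begin{proof}
As $f$ is concave and non-negative, $f(s)/(1-s)$ is non-decreasing. In particular $f(s^2)\le2f(s)$ and $f(s)\ge f(0)(1-s)$.

(a) Both $h_\ell$ and $A_\ell$ are non-increasing, and $W_0=1$. The substitution $s\mapsto s^2$ gives $A_\ell\le4A_{2\ell+1}$. Also $h_{2\ell+1}/h_\ell=\prod_{j=\ell+1}^{2\ell+1}(1-\frac1{2j})\ge\frac12$.

(b) and (c) We have
\[
\frac{f(0)}{(\ell+1)(\ell+2)}\le A_\ell\le\frac1{\ell+1}.
\]
This gives (b). It also gives (c), since by \eqref{eq:BDG} the mean number of vertices is $1/(RA_p)$.

(d) Since $f\ge0$, we have $\sum a_k\le1$, so that $f(s)\ge\sum_ka_k(1-s^{k-1})$. For $2\le k\le\ell<2k$,
\[
\int_0^1s^\ell(1-s^{k-1})\,\dd s=\frac{k-1}{(\ell+1)(\ell+k)}\ge\frac1{12k}.
\]
Summing over these $k$ values of $\ell$ yields $\sum_\ell\ell z_\ell\ge a\sum_{k\ge2}\sqrt k\,a_k$. By Stirling's formula, $\sqrt k\,a_k$ is comparable to $kq_kx^{-k}$.
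\end{proof}

Part (a) gives three bounds on the peeling probabilities, uniform in the perimeter:
\begin{equation}\label{eq:peel}
\frac{q_kW_{p+k-1}}{W_p}\le q_kx^{1-k},
\qquad
\frac{W_{p_1}W_{p_2}}{W_p}\le8x\,z_{p_1\wedge p_2},
\qquad
\frac{W_0W_{p-1}}{W_p}\ge x .
\end{equation}
For the middle bound, note that $2\max(p_1,p_2)+1\ge p$.

\subsection{Proof of Theorem~\ref{thm:gasket}}\label{sec:pfgasket}

By Appendix~\ref{app}, $0<g_c\le1/12$. For $g<g_c$, Lemma~\ref{lem:z}(a) and \eqref{eq:R} give $Z_\ell\le(4/(3g))^\ell$. By monotone convergence, $Z_\ell$ is finite at $g_c$ too. Hence the results of this section hold for all $g\le g_c$. Theorem~\ref{thm:gasket} is the case $t=1$ of Proposition~\ref{prop:gasket} and Lemma~\ref{lem:z}(b). \qed

\section{Exploration by layers}\label{sec:layers}

From now on $0<g\le g_c$. The following definition records what it means for the gasket to separate two arcs many times.

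\begin{Def}[Layering]\label{def:layering}
Let $(I,I')$ be $(I_1,I_3)$ or $(I_2,I_4)$, and let $m\ge3$. We say that $(I,I')$ has an \textbf{$m$-layering} if $I$ and $I'$ have no common vertex, and each square can be given a \textbf{level} in $\{1,\dots,m\}$ so that:
\begin{enumerate}
\item[(L1)] squares in the same face of the gasket have the same level;
\item[(L2)] the levels of two squares that share a vertex differ by at most $1$;
\item[(L3)] squares with a vertex in $I$ have level $1$, and squares with a vertex in $I'$ have level $m$;
\item[(L4)] for $i\in\{1,m-1\}$, at most $\ell^3$ squares of level $i$ share a vertex with a square of level $i+1$.
\end{enumerate}
\end{Def}

Condition (L4) will keep the layers away from the boundary in the conformal embedding. It requires some care, because we have no tail bound on the area of a filling.

\begin{Prop}[Many layers]\label{prop:layers}
Let $c>0$ and $t\in\{t_0,1\}$, and suppose that $\sum_\ell\ell z_\ell<\infty$. There are a sequence of even integers $\ell\to\infty$ and integers $m=m(\ell)$ with $m/\log\ell\to\infty$, along which
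\[
\Pb^t_\ell\big((I_1,I_3)\text{ has an $m$-layering}\big)\longrightarrow1 .
\]
\end{Prop}

We work under the hypothesis of the proposition for the rest of the section. Our exploration is a variant of peeling by layers \cite{Ang03,BC17}. We always peel at a median position, which lets us do without asymptotics for the face weights.

\subsection{Description of the exploration}

Call a face of $\gf$ \textbf{heavy} if its filling has more than $D$ squares. Let $q_k^{\mathrm{h}}$ be the contribution of such fillings to $q_k$. By Lemma~\ref{lem:z}(d) and dominated convergence, we can fix $D$ so that
\begin{equation}\label{eq:heavy}
\sum_{k\ge1}2k\,q^{\mathrm h}_kx^{1-k}\le x/2 .
\end{equation}

Let $\ell\ge4$ be even. The exploration keeps track of a connected submap $\uf$ of $\gf$, and of an arc $J$ of consecutive sides that belongs both to the contour of $\gf$ and to that of $\uf$. The rest of the contour of $\uf$, including the corners at the ends of $J$, is the \textbf{front}. It may be reduced to one corner. Some corners of the front are \textbf{marked}. A corner formed by a merger is marked if one of its parts was. Initially $\uf=\gf$ and $J=I_2\cup I_3\cup I_4$.

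A \textbf{layer} begins by marking all corners of the front. As long as $\uf$ has $r\ge1$ marked corners, we perform the following step. Choose the $\lceil r/2\rceil$-th marked corner along the front, and peel the side just before it.
\begin{itemize}
\item In case (F), remove the peeled side from $J$ if it was there. Reveal whether the discovered face is heavy, and if so mark all its corners.
\item In case (G), remove from $J$ the sides of the deleted edge. The peeled side can only belong to $J$ as its last side, so at most two arcs remain. Replace $J$ by the longer one, breaking ties by a fixed rule. Replace $\uf$ by the map that contains this arc, and \textbf{discard} the other map.
\end{itemize}
The layer ends when $\uf$ has no marked corner. If at some step $J$ has lost $\ell/2$ sides or more in total, we stop and say that the exploration \textbf{fails}. Until then, $J$ contains $I_3$.

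By Proposition~\ref{prop:gasket} and Section~\ref{sec:boltz}, given the past, $\uf$ is a Boltzmann map with independent fillings. We record two deterministic observations.
\begin{enumerate}
\item[(O1)] A mark disappears only when its vertex leaves $\uf$. So every vertex that carries a mark during a completed layer has left $\uf$ by the end of that layer.
\item[(O2)] The inner faces of a discarded map have no vertex in $\uf$. A vertex of $\uf$ incident to a discovered face has a corner in the front, because the corners inside $J$ are unchanged corners of the root face of $\gf$.
\end{enumerate}

\subsection{Duration and loss of a layer}

\begin{lemma}[Number of steps]\label{lem:steps}
Condition on the past at the start of a layer, and let $r_0$ be the initial number of marks. For $\rho\ge1$, the expected number of steps of this layer that start with at most $\rho$ marks is at most $2(r_0\wedge\rho)/x$. In particular, the expected number of steps of the layer is at most $2r_0/x$.
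\end{lemma}

\begin{proof}
By \eqref{eq:peel}, with probability at least $x$, the two sides adjacent to the chosen corner belong to the same edge. The vertex of that corner is then discarded, and $r$ decreases by at least $1$. On the other hand, $r$ can only increase when a heavy face is discovered, and then by at most its degree. By \eqref{eq:peel} and \eqref{eq:heavy}, the conditional mean increment of $r$ is at most $-x/2$.

It follows that $r\wedge\rho$ has mean increment at most $-x/2$ when $1\le r\le\rho$. It cannot increase when $r>\rho$. Since it is non-negative, the first claim follows by summing the increments. Letting $\rho\to\infty$ gives the second.
\end{proof}

Define
\[
\varepsilon_\ell:=\frac1\ell\sum_{k\ge1}(k\wedge\ell)^2z_k .
\]

\begin{lemma}[Loss of boundary]\label{lem:loss}
The expected number of sides that $J$ loses during a given layer is at most $C\ell\varepsilon_\ell$.
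\end{lemma}

\begin{proof}
Consider a step with $r$ marks, and put $r'=\lfloor(r-1)/2\rfloor$. The front has at least $r'$ sides before the chosen corner and at least $r'$ sides after it. In particular, the peeled side can belong to $J$ only if $r\le2$. Unless the other side of its edge belongs to $J$, the loss is therefore at most $\mathbf 1_{\{r\le2\}}$.

Suppose that the other side does belong to $J$. Let $\sigma\in\{0,\dots,\ell\}$ be the length of the shorter of the two remaining arcs of $J$, which may be empty. The loss is at most $\sigma+2$, and each value of $\sigma$ corresponds to at most two outcomes of type (G). Each of the two new contours has at least $\sigma+r'-1$ sides. Thus $k=p_1\wedge p_2$ satisfies
\[
\sigma+r\le2(\sigma+r')+2\le4k+4\le 8k+7.
\]
Three applications of Lemma~\ref{lem:z}(a) give $z_k\le8^3z_{\sigma+r}$. By \eqref{eq:peel}, the conditional mean loss at this step is at most
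\[
\theta(r):=C\sum_{\sigma=0}^\ell(\sigma+1)z_{\sigma+r},
\]
where the constant also absorbs the term $\mathbf 1_{\{r\le2\}}$.

The function $\theta$ decreases to $0$, so $\theta(r)=\sum_{\rho\ge r}(\theta(\rho)-\theta(\rho+1))$. By Lemma~\ref{lem:steps}, the mean loss over the layer is at most
\[
\frac2x\sum_{\rho\ge1}\rho\,\big(\theta(\rho)-\theta(\rho+1)\big)
=\frac2x\sum_{\rho\ge1}\theta(\rho)
\le C\sum_{k\ge1}(k\wedge\ell)^2z_k. \qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:layers}}

\paragraph{Step 1: Choice of the scales.}
Since $\sum_{j\ge0}2^{-j}(k\wedge2^j)^2\le4k$, our hypothesis gives $\sum_j\varepsilon_{2^j}<\infty$. Hence $\varepsilon_\ell\log\ell\to0$ along a sequence of powers of two. Along this sequence, take $m=\lceil(\log\ell/\varepsilon_\ell)^{1/2}\rceil$. Then $m/\log\ell\to\infty$ and $m\varepsilon_\ell\to0$.

Run $m$ layers. By Lemma~\ref{lem:loss} and Markov's inequality, the exploration fails with probability at most $Cm\varepsilon_\ell\to0$.

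\paragraph{Step 2: The levels.}
Suppose that the exploration does not fail. Give level $i$ to the squares of the faces that are discovered or discarded during layer $i$. Give level $m$ to all remaining squares. Then (L1) holds.

Let $v$ be a vertex of $\gf$ incident to a square of level $i<m$. At the end of layer $i$, either $v$ has left $\uf$, or it has a corner in the front by (O2). By (O1), in both cases $v$ has left $\uf$ by the end of layer $i+1$. So all squares at $v$ have level at most $i+1$. The squares at a vertex outside $\gf$ all lie in one face of $\gf$. This proves (L2).

The vertices of $I_1$ leave $\uf$ during the first layer, so their squares have level $1$. The vertices of $I_3$ never leave $\uf$. They are thus distinct from those of $I_1$, and by the previous paragraph they touch no square of level less than $m$. This proves (L3).

\paragraph{Step 3: Size of the interfaces.}
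Let $i<m$, and consider a square of level $i$ that shares a vertex with a square of level $i+1$. This vertex is still in $\uf$ at the end of layer $i$. By (O2), the first square lies in a face discovered during that layer. By (O1), this face is not heavy. The number of such squares is therefore at most $D$ times the number of steps in layer $i$.

Let $2p$ be the perimeter of $\uf$ at the start of layer $i$, with $p=0$ if the exploration has already failed. Lemma~\ref{lem:z}(c), applied first to $\uf$ and then to $\gf\supset\uf$, gives
\[
a\,\Eb[p]\le\Eb[\#\{\text{vertices of }\gf\}]\le C\ell^2 .
\]
Since $r_0\le2p$, Lemma~\ref{lem:steps} shows that layer $i$ has at most $C\ell^2$ steps on average. By Markov's inequality for $i=1$ and $i=m-1$, the probability that the exploration succeeds but (L4) fails is at most $C/\ell$. \qed

\section{Crossing the layers with Brownian loops}\label{sec:cross}

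In this section $c>1$ and $t\in\{t_0,1\}$. The quadrangulation is deterministic, and only the soup is random. The constants depend only on $c$ and $\delta$.

\begin{Prop}[Few layers]\label{prop:cross}
For all even $\ell\ge4$, all $m\ge3$ and all $\qf\in\cQ_\ell$,
\[
\Pb\big(\text{both $(I_1,I_3)$ and $(I_2,I_4)$ have an $m$-layering}\mid\qf\big)\le C\,\frac{\log\ell}{m}+\frac{C}{\ell}.
\]
\end{Prop}

\subsection{The cost of a short loop}

The \textbf{star} of a vertex $v$ is the part of $S(\qf)$ covered by $v$ and by the open edges and open squares incident to $v$. The stars form an open cover of $S(\qf)$. The \textbf{cost} $N(\eta)$ of a path $\eta$ is the least number of stars needed to cover it. A diamond loop has cost $1$.

\begin{lemma}[Cost of a Brownian path]\label{lem:cost}
Let $\eta$ be a Brownian motion on $S(\qf)$, started at any point other than a vertex, and run until time $\delta$ or until it hits the boundary. Then $\Eb[N(\eta)^2]\le C$.
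\end{lemma}

\begin{proof}
The starting point lies in a square, within distance $1/\sqrt2$ of one of its corners. Let $v$ be the vertex of this corner. Take one quarter-disc $\{|z|<1\}$ for each corner of a square at $v$, and glue them along the inner edges at $v$. This cone, with its boundary rays removed, maps into the star of $v$ by a local isometry away from the apex.

The motion lifts to the cone until its distance to the apex reaches $1$ or it is killed. Whatever the cone angle is, this distance is a two-dimensional Bessel process started at most at $1/\sqrt2$. So, with probability at least some $a=a(\delta)>0$, it does not reach $1$ before $\eta$ ends. If it does reach $1$, we start again from the current point. By the strong Markov property, $N(\eta)$ is dominated by a geometric random variable with parameter $a$.
\end{proof}

\subsection{Rings of bounded mean cost}

Identify the interior of a component of $\qf$ conformally with a planar domain $\Omega$. The loops of $\overline\cL$ in this component then form a planar loop soup in $\Omega$. Each has a \textbf{Euclidean duration} in $\Omega$, which should not be confused with its duration on $S(\qf)$.

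Write $A(z,r)=\{z':r<|z'-z|<\frac{11}{10}r\}$. A \textbf{ring} in $A(z,r)$ is a finite family of loops of $\overline\cL$, contained in $A(z,r)$, whose union is connected and separates the two boundary circles. We will use the following fact:
\begin{equation}\label{eq:meet}
\text{if $|z-z'|=r$ and $\tfrac34r\le r'\le r$, then any ring in $A(z,r)$ meets any ring in $A(z',r')$.}
\end{equation}
Indeed, the second ring meets the ray from $z'$ through $z$ at a point within distance $r$ of $z$. It meets the opposite ray at distance more than $\frac74r$ from $z$. Being connected, it must meet the first ring.

The cost of a ring is the sum of the costs of those of its loops that are \emph{not} retained. Let $X(z,r)$ be the least cost of a ring in $A(z,r)$.

\begin{lemma}[Mean cost of a ring]\label{lem:ring}
If the disc of radius $\frac{11}{10}r$ around $z$ is contained in $\Omega$, then $\Eb[X(z,r)]\le C$.
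\end{lemma}

\begin{proof}
Composing the conformal map with an affine one, we may assume that $z=0$ and $r=1$. Write $A=A(0,1)$. For $\rho\in(0,1]$, let $G_\rho$ be the event that $A$ contains a ring of loops with Euclidean duration at least $\rho^2$. By restriction, $\Pb(G_\rho)$ depends only on $\rho$ and $c$.

\paragraph{Step 1: Existence of a ring.}
By Theorem~\ref{thm:SW}, in any fixed rectangle contained in $A$, neighbourhoods of the two short sides are almost surely joined by a finite chain of loops inside the rectangle. Apply this to finitely many thin rectangles that go round $A$, each crossing the next. We find that $A$ almost surely contains a ring. A ring has finitely many loops, so $\Pb(G_\rho)\to1$ as $\rho\to0$.

\paragraph{Step 2: An exponential bound.}
We claim that
\begin{equation}\label{eq:peierls}
\Pb(G_\rho^{\mathrm c})\le C\mathrm e^{-a/\rho}.
\end{equation}
Fix a small $\rho_0$ and let $s\le1/100$. Consider the sites $y\in s\Z^2$ with $\frac{31}{30}<|y|<\frac{32}{30}$. Call $y$ good if $A(y,s)$ contains a ring of loops with Euclidean duration at least $(s\rho_0)^2$. By scaling, this has probability $\Pb(G_{\rho_0})$. Sites at mutual distances at least $3s$ are independent.

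Suppose that a nearest-neighbour circuit of good sites surrounds the origin. The union of their rings lies in $A$, and it is connected by \eqref{eq:meet}. A path across $A$ passes within distance $s/2$ of a site of the circuit, and so meets the ring of that site. Hence $G_{s\rho_0}$ occurs.

If there is no such circuit, then there is a self-avoiding path of $n\ge a/s$ bad sites, diagonal steps being allowed. There are at most $Cs^{-2}8^n$ candidate paths of length $n$, and each contains at least $n/9$ independent sites. If $\rho_0$ is small enough, a union bound gives \eqref{eq:peierls} for $\rho=s\rho_0$. Enlarging $C$ extends it to all $\rho\le1$.

\paragraph{Step 3: The total cost of the available loops.}
Let $\mathcal A_\rho$ be the set of loops in $A$ that are not retained and have Euclidean duration at least $\rho^2$. Let $Y_\rho$ be the total cost of the loops of $\overline\cL$ in $\mathcal A_\rho$. In the plane, the loop measure is
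\[
\int\dd y\int_0^\infty\frac{\dd s}{2\pi s^2}\,\mathbf P^s_{y,y},
\]
where $\mathbf P^s_{y,y}$ is the law of the planar Brownian bridge. The pairs $(y,s)$ with $y\in A$ and $s\ge\rho^2$ have mass at most $C\rho^{-2}$.

A loop in $\mathcal A_\rho$ either is a diamond loop, of cost $1$, or has duration at most $\delta$ on $S(\qf)$. In the second case, cut the bridge at Euclidean time $s/2$. The law of its first half has density at most $2$ with respect to planar Brownian motion started at $y$ and run for time $s/2$. The same is true of the reversed second half.

Until it leaves $\Omega$, planar Brownian motion is a time change of Brownian motion on $S(\qf)$. Suppose that an initial piece of it stays in $\Omega$ and has duration at most $\delta$ on $S(\qf)$. Then this piece is contained in the path $\eta$ of Lemma~\ref{lem:cost}. The cost of a loop is at most the sum of the costs of its halves, so $\mathbf E^s_{y,y}[N^2\mathbf 1_{\mathcal A_\rho}]\le C$ for almost every $(y,s)$. Therefore
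\[
\int_{\mathcal A_\rho}N\,\dd\mu\le\int_{\mathcal A_\rho}N^2\,\dd\mu\le C\rho^{-2},
\]
and the second moment formula for Poisson sums gives $\Eb[Y_\rho^2]\le C\rho^{-4}$.

\paragraph{Step 4: Conclusion.}
Let $k_*$ be the first $k\ge0$ for which $G_{2^{-k}}$ occurs. Then $X(0,1)\le Y_{2^{-k_*}}$. By the Cauchy--Schwarz inequality and \eqref{eq:peierls},
\[
\Eb[X(0,1)]\le\sum_{k\ge0}\Eb\big[Y_{2^{-k}}^2\big]^{1/2}\,\Pb(k_*\ge k)^{1/2}\le C\sum_{k\ge0}4^k\mathrm e^{-a2^k}<\infty . \qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cross}}

If two opposite arcs share a vertex, the probability is zero. Otherwise, take the component given by Lemma~\ref{lem:central}. Map it conformally onto a rectangle so that its four arcs become the four sides. After a rotation and a scaling, the rectangle is $[0,L]\times[0,1]$ with $L\ge1$, its bottom lies in $I$ and its top lies in $I'$. Here $(I,I')$ is one of our two pairs. All these choices depend only on $\qf$.

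It suffices to bound the probability that $(I,I')$ has an $m$-layering. On this event, fix one layering as a function of the gasket. Let $h=\ell^{-4}$, and let $\xi$ be uniform on $[\frac13,\frac23]$ and independent of the soup.

\paragraph{Step 1: The levels near the bottom and the top.}
For $i\in\{1,m-1\}$, define $F_i$ to be $1$ at the vertices incident to a square of level greater than $i$, and $0$ at the other vertices. Extend it bilinearly to each square. This function is continuous, and it equals $1$ on the squares of level greater than $i$. By (L2), it vanishes on all other squares except those counted in (L4). Each square contributes at most $2$ to the Dirichlet energy, and this energy is conformally invariant. Thus
\[
\int_{[0,L]\times[0,1]}|\nabla F_i|^2\le2\ell^3 .
\]

By (L3), $F_1=0$ on the bottom. Suppose that the segment $\{\xi\}\times(0,h]$ meets a square of level at least $2$. Then $F_1$ varies by $1$ along it, so that $\int_0^h|\nabla F_1(\xi,y)|^2\,\dd y\ge1/h$. The set of such $\xi$ therefore has Lebesgue measure at most $2h\ell^3=2/\ell$.

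Similarly, $F_{m-1}=1$ on the top, while $F_{m-1}=0$ on the squares of level at most $m-2$. Given the soup, the following thus holds except with probability at most $12/\ell$:
\begin{equation}\label{eq:ends}
\begin{gathered}
\{\xi\}\times(0,h]\ \text{ meets only squares of level $1$, and}\\
\{\xi\}\times[1-h,1)\ \text{ meets only squares of level at least $m-1$.}
\end{gathered}
\end{equation}

\paragraph{Step 2: A chain of rings.}
For $j\ge0$, set
\[
y_{-j}=\tfrac12\big(\tfrac34\big)^j,\qquad y_j=1-y_{-j},\qquad r_j=r_{-j}=\tfrac14y_{-j}.
\]
Let $n\le C\log\ell$ be the least integer with $y_{-n}\le h$. For $|j|\le n$, take a ring of least cost in $A((\xi,y_j),r_j)$. The corresponding discs lie inside the rectangle. By Lemma~\ref{lem:ring}, the total cost $X$ of these rings satisfies
\begin{equation}\label{eq:total}
\Eb[X]\le C\log\ell .
\end{equation}
By \eqref{eq:meet}, the union $\mathcal K$ of the rings is connected. It meets both segments in \eqref{eq:ends}, since they cross the first and the last annulus.

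\paragraph{Step 3: Each layer contributes to the cost.}
Let $\Gamma_i$ be the set of points that belong both to a closed square of level at most $i$ and to a closed square of level greater than $i$. On the event \eqref{eq:ends}, the connected set $\mathcal K$ meets each of $\Gamma_1,\dots,\Gamma_{m-2}$.

By (L1), each $\Gamma_i$ is a union of vertices and edges of the gasket, so no retained loop meets it. If the star of $v$ meets $\Gamma_i$, then $v\in\Gamma_i$. By (L2), this can hold for at most one $i$. A loop $\eta$ therefore meets at most $N(\eta)$ of the sets $\Gamma_i$, and we conclude that $X\ge m-2$.

By \eqref{eq:total} and Markov's inequality, the probability that $(I,I')$ has an $m$-layering is at most $12/\ell+C\log\ell/(m-2)$. \qed

\section{Scaling limit of the boundary}\label{sec:final}

Throughout this section, $c>1$ and $0<g\le g_c$.

\subsection{Comparing the two estimates}

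\begin{Prop}[Divergence of the first moment]\label{prop:div}
For $t\in\{t_0,1\}$, we have $\sum_\ell\ell z_\ell=\infty$.
\end{Prop}

\begin{proof}
Suppose not, and take $\ell$ and $m$ as in Proposition~\ref{prop:layers}. The law $\Pb^t_\ell$ is invariant under moving the root along the contour. Hence, with probability tending to one, both $(I_1,I_3)$ and $(I_2,I_4)$ have an $m$-layering. Since $m/\log\ell\to\infty$, this contradicts Proposition~\ref{prop:cross} averaged over $\qf$.
\end{proof}

\subsection{The tree of components}

We use the classical decomposition of a boundary into blocks, as in \cite{Ric18}. Let $S_k$ be the total $w$-weight of the quadrangulations with a simple boundary of length $2k$ and at least one square. Set
\[
\Phi_t(y):=1+ty+\sum_{k\ge1}S_ky^k,
\qquad
G_t(s):=\sum_{\ell\ge0}s^\ell\sum_{\qf\in\cQ_\ell}t^{\mathrm b(\qf)}w(\qf).
\]
If $\ell\ge1$, the root edge belongs to a bridge or to a component, with $2k$ sides say ($k=1$ for a bridge). The map is obtained by attaching an arbitrary element of $\bigcup_{\ell'\ge0}\cQ_{\ell'}$ at each of its $2k$ outer corners. The weight $w$ is multiplicative over components, since $S(\qf)$ is their disjoint union. Therefore
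\begin{equation}\label{eq:GW}
G_t(s)=\Phi_t\big(sG_t(s)^2\big).
\end{equation}

Iterating the decomposition associates with $\qf\in\cQ_\ell$ a plane tree with $2\ell$ edges. Its nodes with $2k>0$ children correspond to the blocks of $\partial\qf$ with $2k$ sides.

\begin{lemma}[The tree is critical with exponential moments]\label{lem:tree}
There is $y_0>0$, strictly smaller than the radius of convergence of $\Phi_1$, such that $2y_0\Phi_1'(y_0)=\Phi_1(y_0)$.
\end{lemma}

\begin{proof}
Put
\[
H_t(y):=2y\Phi_t'(y)-\Phi_t(y)=-1+ty+\sum_{k\ge1}(2k-1)S_ky^k .
\]
First take $t=t_0$. By \eqref{eq:wt}, we have $G_t(s)=\sum_\ell z_\ell(s/s_1)^\ell$ with $s_1=x/t$. Lemma~\ref{lem:z}(b) gives $G_t(s_1)<\infty$, and Proposition~\ref{prop:div} gives $G_t'(s)\to\infty$ as $s\uparrow s_1$.

Let $y_1=s_1G_t(s_1)^2$. By \eqref{eq:GW}, $\Phi_t(y_1)<\infty$. Differentiating \eqref{eq:GW} at $s<s_1$, and writing $y=sG_t(s)^2$, we get
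\[
-H_t(y)\,G_t'(s)=\Phi_t(y)^3\,\Phi_t'(y).
\]
If $H_t(y_1)$ were negative, then $\Phi_t'(y_1)$ would be finite and $G_t'$ would stay bounded. Hence $H_{t_0}(y_1)\in[0,\infty]$.

We now restore the weight of the bridges:
\[
H_1(y_1)=H_{t_0}(y_1)+(1-t_0)y_1>0 .
\]
Since $H_1(0)=-1$ and $H_1(y)\uparrow H_1(y_1)$ as $y\uparrow y_1$, the function $H_1$ vanishes at some $y_0\in(0,y_1)$. This proves the lemma, because $\Phi_1(y_1)<\infty$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:Z}}

Define a probability measure on the even integers by
\[
\nu(2k):=\frac{y_0^k\,[y^k]\Phi_1(y)}{\Phi_1(y_0)},\qquad k\ge0 .
\]
By Lemma~\ref{lem:tree}, it has mean $1$ and a finite exponential moment. It charges both $0$ and $2$. Let $T$ be a Bienaym\'e--Galton--Watson tree with offspring law $\nu$.

Consider a plane tree with $2\ell$ edges. The total weight of the quadrangulations associated with it is $\Phi_1(y_0)^{2\ell+1}y_0^{-\ell}$ times the probability that $T$ equals this tree. So the tree of $Q_\ell$ has the law of $T$ conditioned to have $2\ell+1$ nodes, and
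\[
Z_\ell=\Phi_1(y_0)^{2\ell+1}\,y_0^{-\ell}\;\Pb(\#T=2\ell+1).
\]
By the cycle lemma and the local limit theorem, $\Pb(\#T=2\ell+1)\sim C\ell^{-3/2}$. This proves Theorem~\ref{thm:Z}, with $\beta=\Phi_1(y_0)^2/y_0$.

The simple cycles of $\partial Q_\ell$ are blocks. A union bound over the first $2\ell+1$ nodes of $T$ shows that one of them is longer than $n$ with probability at most $C\ell^{5/2}\nu((n,\infty))\le C\ell^{5/2}\mathrm e^{-an}$. Taking for $n$ a large multiple of $\log\ell$ proves the second assertion of Theorem~\ref{thm:main}.

Finally, take $t=1$ in Section~\ref{sec:gasket}. Then $\partial Q_\ell$ is the boundary of the gasket, which is a Boltzmann map with $W_\ell=Z_\ell$. Comparing Theorem~\ref{thm:Z} with Lemma~\ref{lem:z}(b) gives $\beta=4R$. By \eqref{eq:z}, $\ell A_\ell$ therefore has a positive limit. This limit is $f(1-)=U'(R-)$. By \eqref{eq:BDG},
\[
\lim_{u\uparrow1}\partial_u^2W_1(u)=\frac2{U'(R-)}<\infty ,
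\]
so the face weights are subcritical. The theorem of Kortchemski and Richier recalled in Section~\ref{sec:boltz} gives the convergence of $\ell^{-1/2}\cdot\partial Q_\ell$ to a positive multiple of $\mathcal T$. \qed

\appendix
\section{Positivity of the critical weight}\label{app}

\begin{lemma}\label{lem:mass}
There is $C=C(\delta)$ such that $0\le\Lambda(\qf)\le C|\qf|$ for all $\qf$. Consequently $0<g_c\le1/12$ for every $c>0$.
\end{lemma}

\begin{proof}
It is enough to treat one component, with $n$ squares. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta/2$. We claim that
\begin{equation}\label{eq:eig}
\lambda_j\ge a\min\big(j/n,\,(j/n)^2\big).
\end{equation}

The means of a function over two adjacent squares differ by at most a constant times the $L^2$ norm of its gradient on these squares. Summing along paths, we see that $k$ squares glued along a tree have a Neumann spectral gap of at least $ak^{-2}$. The same argument, started from a square with a side on the boundary, gives $\lambda_1\ge an^{-2}$.

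If the surface is cut into fewer than $j$ pieces, then by the min-max principle $\lambda_j$ is at least the smallest Neumann gap of the pieces. For $2\le j\le n$, put $k=\lfloor n/j\rfloor+1$. A spanning tree of the adjacency graph of the squares has degree at most $4$, so it can be split into subtrees having between $k$ and $4k$ nodes. There are fewer than $j$ of these, which gives \eqref{eq:eig}. For $j>n$, cut each square into $k^2$ equal squares, with $k$ the largest integer such that $k^2n<j$. This gives \eqref{eq:eig} again.

Comparing the sum over $j$ with an integral, we obtain
\[
\operatorname{Tr}\big(\mathrm e^{s\Delta/2}\big)=\sum_j\mathrm e^{-s\lambda_j}\le Cn\big(s^{-1/2}+s^{-1}\big).
\]
Integrating against $\dd s/s$ over $(\delta,\infty)$ proves the bound on $\Lambda$.

It is classical that, for $\ell\ge1$, the series $\sum_{\qf\in\cQ_\ell}g^{|\qf|}$ converges exactly when $g\le1/12$. This also follows from \eqref{eq:BDG} with $U(r)=r-3gr^2$. Hence $\frac1{12}\mathrm e^{-cC/2}\le g_c\le\frac1{12}$.
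\end{proof}

\end{document}
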